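\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
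\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Dcoh}{Dcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Tot}{Tot}

\title[D-equivalence for complete intersections in tori]{Derived equivalence for minimal models of complete intersections in tori via a criterion in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bondal--Orlov--Kawamata conjecture, in every dimension, for the birational models of a complete intersection in an algebraic torus that are defined by monomials and satisfy a numerical condition along their divisors. Provided that a monomial pluricanonical form exists, any two smooth minimal models of this kind are derived equivalent, and their derived category embeds into that of every other smooth model of this kind. Terminal quotient singularities are also allowed. Nothing is assumed about the exceptional loci or about the intermediate models. The numerical condition is automatic for Newton nondegenerate equations, so the result extends Kawamata's theorem on toric flips and flops to all nondegenerate complete intersections. The main step shows that such a model, about which one has information only in codimension one, is a connected component of a complete intersection in a toric orbifold.
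\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

Bondal--Orlov and Kawamata proposed that the minimal model program should make the derived category smaller, and that the category reached at the end should not depend on the minimal model.

\begin{conj}[\cite{BO02,Kaw02}]\label{conj}
Let $X\to Y\leftarrow X'$ be projective morphisms from smooth varieties that are birational over $Y$, and let $K_X$ be nef over $Y$. Then there is a fully faithful exact functor $\Db(\coh X)\to\Db(\coh X')$. If $K_{X'}$ is nef over $Y$ too, it can be chosen to be an equivalence.
\end{conj}

Flips and flops of smooth varieties are special cases. The statement for flops is known for threefolds \cite{Bri02}, and the toric case is due to Kawamata \cite{Kaw05,Kaw06}. In higher dimensions, most results start from an explicit description of the exceptional locus and its normal bundle. Hara's construction of tilting bundles for the simple flop of type $D_4$ \cite{Har25} is of this kind. So is the theorem of Rampazzo and Zhang \cite{RZ26}, who classify simple flops and deduce derived equivalence for them up to dimension fifteen.

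As pointed out in \cite{Har25}, a basic obstacle is that higher dimensional flops have not been classified. A second one is that a chain of flops between two smooth varieties may pass through singular ones. This note gives a criterion that avoids both, because its hypotheses do not refer to the exceptional locus.

\subsection{Monomial models and the main result}

\begin{setup}\label{setup}
Let $\TT$ be a torus of dimension $n+c$ with character lattice $M$ and cocharacter lattice $N$. Let $f_1,\dots,f_c$ be Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_c$. Let $Z$ be a connected component of their zero locus in $\TT$ along which $df_1,\dots,df_c$ are linearly independent. The equation
\[ df_1\wedge\dots\wedge df_c\wedge\omega=d\log z_1\wedge\dots\wedge d\log z_{n+c} \]
defines a nowhere vanishing $n$-form $\omega$ on $Z$. Put
\[ \nu(u)\coloneqq-\sum_{j=1}^c\ \min_{m\in\Delta_j}\langle m,u\rangle\qquad(u\in N_\R). \]
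Fix a convex rational polyhedral cone $\sigma\subset N_\R$ of full dimension, and put $S\coloneqq\Spec\C[\sigma^\vee\cap M]$. Thus $S$ is a point if $\sigma=N_\R$, and $S$ contains $\TT$ if $\sigma$ is strictly convex.
\end{setup}

A \emph{model} is a normal variety $X$ that is projective over $S$ and birational to $Z$ over $S$. We always take $K_X\coloneqq\dv(\omega)$. A prime divisor $D\subset X$ determines a vector $u_D\in\sigma\cap N$ by $\langle m,u_D\rangle=\ord_D z^m$. A nonempty finite set $\cA\subset M$ determines a morphism
\[ \phi_\cA\colon Z\to S\times\PP^{|\cA|-1}, \]
whose second component is $[z^m]_{m\in\cA}$.

\begin{defi}\label{def model}
\begin{enumerate}
\item If $\phi_\cA$ is birational onto its image, the normalization of the closure of the image is called a \emph{monomial model}.
\item A monomial model $X$ is \emph{transversal} if
\[ \ord_D\omega=\nu(u_D)-1 \]
for every prime divisor $D\subset X$ with $u_D\neq0$.
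\item Let $\cB\subset M$ be a nonempty finite set such that $\phi_\cB$ induces a morphism $g\colon X\to S\times\PP^{|\cB|-1}$. Let $B$ be the divisor on $X$ such that the monomials $z^m$, $m\in\cB$, generate $\cO_X(B)$. We say that $X$ has a \emph{monomial pluricanonical form relative to $\cB$} if
\[ \dv(z^m)+k(K_X+\ell B)\geq0 \]
for some $m\in M$ and some integers $k>0$, $\ell\geq0$.
\end{enumerate}
\end{defi}

Transversality is a finite list of equalities of integers. It says that $\omega$ has, along each boundary divisor, the order predicted by the Newton polytopes. Condition (3) is automatic if $\conv(\cB)+\sigma^\vee$ has an interior point, or if $\Delta_1+\dots+\Delta_c$ has an interior lattice point (Lemma~\ref{form exists}).

If $X$ has quotient singularities, we denote by $\cX$ its canonical stack. This is the smooth Deligne--Mumford stack with coarse space $X$ and with trivial stabilizers in codimension one \cite[Section~4]{FMN10}. For smooth $X$ one has $\cX=X$.

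\begin{thm}\label{main thm}
Let $X$ and $X'$ be transversal monomial models that are smooth or have terminal quotient singularities. Let $\cB\subset M$ be a nonempty finite set such that $\phi_\cB$ induces morphisms $g$ on $X$ and $g'$ on $X'$. Assume that $K_X$ is $g$-nef and that $X$ has a monomial pluricanonical form relative to $\cB$. Then there is a $\C[S]$-linear fully faithful exact functor
\[ \Phi\colon\Db(\coh\cX)\to\Db(\coh\cX'). \]
If $K_{X'}$ is $g'$-nef, then $\Phi$ can be chosen to be an equivalence.
\end{thm}

The toric varieties in which $X$ and $X'$ are given may be arbitrarily singular, and their canonical classes need not be comparable. The closures of $Z$ in them need not be normal or complete intersections. The proof therefore builds different ambient spaces, and rests on the following statement.

\begin{thm}\label{structure thm}
Let $X$ be a $\Q$-factorial terminal transversal monomial model, defined by $\cA$, that has a monomial pluricanonical form relative to $\cA$. Then there is a smooth toric Deligne--Mumford stack $\cM\supset\TT$ with $c$ sections of line bundles such that the closure $\cZ$ of $Z$ is a connected component of their zero scheme. The stack $\cZ$ is normal, has trivial stabilizers in codimension one, and has coarse space $X$. If $X$ is smooth or has quotient singularities, then $\cZ\simeq\cX$.
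\end{thm}

\subsection{Application to nondegenerate complete intersections}

Following Khovanskii \cite{Kho77}, call $(f_1,\dots,f_c)$ \emph{nondegenerate} if, for every $u\in\sigma$, the $u$-initial forms of the $f_j$ have linearly independent differentials at all of their common zeros in $\TT$. For any given Newton polytopes, general coefficients are nondegenerate. In this case transversality comes for free.

\begin{cor}\label{main cor}
Let $(f_1,\dots,f_c)$ be nondegenerate, and let $X$ and $X'$ be monomial models that are smooth or have terminal quotient singularities.
\begin{enumerate}
\item Let $P\supset\TT$ be a toric variety that is projective over $S$, and let $Y$ be the normalization of the closure of $Z$ in $P$. Assume that $X$ and $X'$ map to $Y$, compatibly with the birational identifications, and that $K_X$ is nef over $Y$. Then $\Db(\coh\cX)$ embeds fully faithfully into $\Db(\coh\cX')$. The two categories are equivalent if $K_{X'}$ is also nef over $Y$.
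\item Let $S$ be a point, and assume that $\Delta_1+\dots+\Delta_c$ has an interior lattice point. If $K_X$ is nef, then $\Db(\coh\cX)$ embeds fully faithfully into $\Db(\coh\cX')$. The two categories are equivalent if $K_{X'}$ is also nef.
\end{enumerate}
\end{cor}

Part (1) covers every flip and flop between such models over $Y$. For $P=S$, it shows that any two crepant resolutions of $Y$ obtained as normalized blow-ups of monomial ideals are derived equivalent.

\subsection{Comparison with previous works and connections}

The categorical tools used here are known. They are the window theorem for variation of GIT \cite{HHP08,Seg11,HL15,BFK19} and Kn\"orrer periodicity \cite{Isi13,Shi12,Hir17}. Their combination is the standard way to compare two complete intersections that are \emph{given} as phases of one abelian gauged linear sigma model; see \cite{HW12,FK17,DFK18}, which are the closest earlier results. The idea of obtaining minimal models of a nondegenerate hypersurface from the adjoint divisor on the ambient toric variety is due to Ishii \cite{Ish99}, and was developed by Batyrev \cite{Bat23}.

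The new point is that no such presentation has to be given. We start from arbitrary monomial models, assume transversality along their divisors only, and prove that they occur as connected components of phases of a single sigma model. The equations may be degenerate elsewhere, and the phases may have further components, of any dimension.

This note does not prove Conjecture~\ref{conj} in general. Its hypotheses are real restrictions, and they exclude the flop of \cite{Har25} (Remark~\ref{D4}). The two results are thus complementary: \cite{Har25} treats a flop that is beyond the reach of toric complete intersections, while Theorem~\ref{main thm} treats a class of birational maps, of unbounded dimension, without describing any of them.

\begin{NaC}
The ground field is $\C$.
\begin{itemize}
\item Ample and nef mean ample and nef over $S$.
\item $a(D,X)$ is the discrepancy of a divisor $D$ over $X$.
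\item $h_\cA(u)\coloneqq-\min_{m\in\cA}\langle m,u\rangle$, for a nonempty finite set $\cA\subset M$. This function is convex and positively homogeneous.
\item We assume $c\geq1$. If $c=0$, replace $\TT$ by $\TT\times\Gm$ and $\sigma$ by $\sigma\times\R$, and add the equation $z_{n+1}-1$. This does not change any of the notions above.
\end{itemize}
\end{NaC}

\section{Preliminaries}

\subsection{Divisors on models}

Let $W$ be a model and $\varphi\colon\sigma\cap N\to\Q$ a function with $\varphi(0)=0$. Put
\[ \varphi^W\coloneqq\sum_{D\subset W}\varphi(u_D)\,D, \]
which is a finite sum. Suppose that $W$ maps to a toric variety with torus $\TT$, compatibly with $Z\subset\TT$, and that $\varphi$ is linear on the cones of its fan. Then $\varphi^W$ is the pull-back of the corresponding $\Q$-Cartier toric divisor.

Similarly, suppose that $\phi_\cA$ induces a morphism on $W$. Then $h_\cA^W$ is Cartier, its line bundle is generated by the $z^m$ with $m\in\cA$, and it pulls back to $h_\cA^{W'}$ on any higher model $W'$. On the monomial model defined by $\cA$, this divisor is ample.

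\begin{lem}\label{interior divisors}
If $D$ is a prime divisor on a monomial model $X$ and $u_D=0$, then $\ord_D\omega=0$.
\end{lem}

\begin{proof}
All monomials are units of $\cO_{X,D}$, so $\ord_D$ has a centre $\zeta$ on the closed subvariety $Z\subset\TT$. Since $Z$ is normal, $\phi_\cA$ lifts to a birational morphism $Z\to X$. It sends $\zeta$ to the generic point of $D$, and hence $\cO_{Z,\zeta}=\cO_{X,D}$. The claim follows because $\omega$ is regular and nowhere zero on $Z$.
\end{proof}

We use the negativity lemma \cite[Lemma~3.39]{KM98} in the following form. Let $p\colon W\to X$ be a proper birational morphism of normal varieties, and let $E$ be a $\Q$-Cartier divisor such that $-E$ is $p$-nef and $p_*E\geq0$. Then $E\geq0$.

\subsection{Two theorems of Grothendieck}

\begin{thm}[{\cite[XIII, Th\'eor\`eme~2.1]{SGA2}}]\label{connectedness}
Let $A$ be a complete regular local ring of dimension $n+c$, and let $F_1,\dots,F_c$ lie in its maximal ideal. Then the complement in $\Spec A/(F_1,\dots,F_c)$ of a closed subset of dimension at most $n-2$ is connected.
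\end{thm}

Here the $F_j$ are not required to form a regular sequence.

\begin{thm}[{\cite[X, Th\'eor\`eme~3.4]{SGA2}}]\label{purity}
Let $U'\to U$ be a finite surjective morphism of normal varieties, or of their germs. It is \'etale in each of the following cases.
\begin{enumerate}
\item $U$ is smooth and the morphism is \'etale in codimension one.
\item $U$ is a local complete intersection and the morphism is \'etale in codimension two.
\end{enumerate}
\end{thm}

\subsection{Derived factorization categories}

Let a torus $T$ act diagonally and faithfully on $V=\A^r$, and let the coordinate $x_i$ have weight $a_i\in X^*(T)$. Let $F_1,\dots,F_c$ be nonzero homogeneous polynomials of weights $\delta_1,\dots,\delta_c$. Put
\[ \V\coloneqq V\times\A^c,\qquad w\coloneqq\sum_jp_jF_j,\qquad K\coloneqq\sum_j\delta_j-\sum_ia_i\in X^*(T), \]
where the coordinate $p_j$ has weight $-\delta_j$. An additional $\Gm$ acts by scaling the $p_j$, so that $w$ is semi-invariant.

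For a $(T\times\Gm)$-invariant open subset $U\subset\V$, let $\cD(U)$ be the idempotent completion of the derived factorization category $\Dcoh_{T\times\Gm}(U,w)$. It is linear over $\C[V]^T$. It is the idempotent completion of the equivariant singularity category of $U\cap w^{-1}(0)$ \cite{Hir17}, so it vanishes if $w$ has no critical point on $U$.

\begin{thm}[\cite{Isi13,Shi12,Hir17}]\label{knorrer}
Let $V'\subset V$ be a $T$-invariant open subset in which the $F_j$ cut out a subscheme $\widehat Z$ of codimension $c$. Then $\cD(V'\times\A^c)\simeq\Db(\coh[\widehat Z/T])$, linearly over $\C[V]^T$.
\end{thm}

A \emph{wall} is a hyperplane of $X^*(T)_\Q$ spanned by some of the weights $a_i,\delta_j$. There are finitely many walls, and each is $\lambda^\perp$ for a cocharacter $\lambda$. A character $\theta\in X^*(T)_\Q$ is \emph{generic} if it lies on no wall. Write $V^\theta$ and $\V^\theta$ for the $\theta$-semistable loci of $T$. A point is $\theta$-semistable exactly when $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. In particular,
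\begin{equation}\label{semistable}
\V^\theta\cap\{p=0\}=V^\theta,\qquad V^\theta\times\A^c\subset\V^\theta .
\end{equation}

\begin{thm}[{\cite[Theorem~3.5.2]{BFK19}; see also \cite{Seg11,HL15}}]\label{window}
Let $\theta_-$ and $\theta_+$ be generic characters separated by exactly one wall $\lambda^\perp$, with $\langle\theta_-,\lambda\rangle<0<\langle\theta_+,\lambda\rangle$. If $\langle K,\lambda\rangle\leq0$, then there is a $\C[V]^T$-linear fully faithful exact functor
\[ \cD(\V^{\theta_-})\to\cD(\V^{\theta_+}) \]
that commutes with restriction to $\V^{\theta_-}\cap\V^{\theta_+}$. It is an equivalence if $\langle K,\lambda\rangle=0$.
\end{thm}

The compatibility with restriction comes from the construction. The functor lifts an object to a window in the category of the semistable locus on the wall, and then restricts the lift.

\begin{lem}\label{splitting}
Let $U'\subset U$ be invariant open subsets of $\V$ such that $C\coloneqq\Crit(w)\cap U'$ is closed in $U$. Then restriction gives an equivalence
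\[ \cD(U)\simeq\cD(U')\times\cD(U\setminus C). \]
\end{lem}

\begin{proof}
The sets $U'$ and $U\setminus C$ cover $U$, and the category of their intersection is zero. By the Mayer--Vietoris sequence for morphisms, the functor is fully faithful. A coherent factorization on either open set extends to $U$, and hence is a direct summand of an object in the image. Since $\cD(U)$ is idempotent complete, the functor is essentially surjective.
\end{proof}

\section{On the toric ambient spaces}

\subsection{Homogenization of the equations}\label{sect: homog}

Choose vectors $e_1,\dots,e_r\in(\sigma\cap N)\setminus\{0\}$ that generate $\sigma$ as a cone and $N$ as a group. They need not be primitive or distinct. Choose also integers
\begin{equation}\label{dij}
d_{ij}\geq-\min_{m\in\Delta_j}\langle m,e_i\rangle\qquad(1\leq i\leq r,\ 1\leq j\leq c).
\end{equation}
The substitution $z^m=\prod_ix_i^{\langle m,e_i\rangle}$ defines a surjection $\Gm^r\to\TT$. Its kernel $T$ is a torus acting on $V=\A^r$, with $X^*(T)=\Z^r/M$ and $\C[V]^T=\C[S]$. By \eqref{dij},
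\[ F_j\coloneqq f_j\cdot\prod_ix_i^{d_{ij}} \]
is a homogeneous polynomial. For $\xi\in\Q^r$, write $[\xi]\coloneqq\sum_i\xi_ia_i$. Then $K=[\kappa]$, where
\[ \kappa_i\coloneqq\sum_jd_{ij}-1. \]

Let $\theta$ be a generic character in $\Cone(a_1,\dots,a_r)$. We recall the standard description of the quotient; see \cite{BCS05} and \cite[Chapter~14]{CLS11}. The stack $\cM_\theta\coloneqq[V^\theta/T]$ is a smooth toric Deligne--Mumford stack containing $\TT$. Its coarse space $M_\theta$ is projective over $S$ and has a simplicial fan with support $\sigma$. The maximal cones are
\[ \sigma_I=\Cone(e_i\mid i\in I), \]
where $|I|=n+c$ and $\theta\in\Cone(a_i\mid i\notin I)$. The corresponding open substack is $[\A^I/\mu_I]$. Here $\A^I\subset V$ is given by $x_i=1$ for $i\notin I$, and $\mu_I$ is a finite group acting freely on $\Gm^I$.

For $\xi\in\Q^r$, let $\xi_\theta\colon\sigma\to\R$ be the function that is linear on every $\sigma_I$ and takes the value $\xi_i$ at $e_i$ for $i\in I$. It depends linearly on $\xi$.

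We say that a generic character $\theta$ is \emph{close to} a character $\eta$ if $\theta$ and $\eta$ lie on the same side of every wall that does not contain $\eta$.

\begin{lem}\label{nef}
If $\theta$ is close to $[\xi]$, then the toric divisor defined by $\xi_\theta$ is nef on $M_\theta$, and $\xi_\theta(e_i)\leq\xi_i$ for all $1\leq i\leq r$.
\end{lem}

\begin{proof}
For every maximal cone $\sigma_I$ one has $[\xi]\in\Cone(a_i\mid i\notin I)$. So there is $m_I\in M_\Q$ such that $\xi_i+\langle m_I,e_i\rangle$ is zero for $i\in I$ and nonnegative for all $i$. Hence $\xi_\theta=-m_I$ on $\sigma_I$ and $\xi_\theta\geq-m_I$ on $\sigma$. Therefore $\xi_\theta=\max_I(-m_I)$, which gives both claims.
\end{proof}

\subsection{An adjunction inequality}

Let $\overline Z_\theta$ be the normalization of the closure of $Z$ in $M_\theta$. It is a model. For a maximal cone $\sigma_I$, let $Z_I\subset\A^I$ be the closure of the preimage of $Z$ under $\Gm^I\to\TT$, and let $\overline Z_I$ be its normalization. Then $\overline Z_I/\mu_I$ is an open subset of $\overline Z_\theta$.

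At this stage $Z_I$ is only a union of irreducible components of the zero scheme of the $F_j$. That scheme may have other components, of excess dimension, meeting $Z_I$.

\begin{lem}\label{adjunction}
Every prime divisor $D\subset\overline Z_\theta$ satisfies
\[ \kappa_\theta(u_D)\geq\ord_D\omega. \]
Suppose that equality holds, and let $D'\subset\overline Z_I$ be a prime divisor over $D$. Then $\overline Z_I\to\overline Z_\theta$ is unramified along $D'$, and $dF_1,\dots,dF_c$ are linearly independent at the generic point of the image of $D'$ in $\A^I$.
\end{lem}

\begin{proof}
Let $\rho$ be the ramification index of $D'$ over $D$. Define a rational $n$-form $\omega'$ on $Z_I$ by
\[ dF_1\wedge\dots\wedge dF_c\wedge\omega'=\bigwedge_{i\in I}dx_i. \]
Up to a nonzero constant, the pull-back of $\omega$ is $\prod_{i\in I}x_i^{\kappa_i}\cdot\omega'$. Moreover $\rho u_D=\sum_{i\in I}\ord_{D'}(x_i)\,e_i$, with nonnegative coefficients. Taking orders along $D'$ gives
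\[ \rho\ord_D\omega+\rho-1=\rho\,\kappa_\theta(u_D)+\ord_{D'}\omega', \]
that is,
\begin{equation}\label{difference}
\rho\bigl(\kappa_\theta(u_D)-\ord_D\omega\bigr)=(\rho-1)-\ord_{D'}\omega'.
\end{equation}

Let $\mathfrak p\subset\C[\A^I]$ be the prime ideal of the image of $D'$. This image has dimension $n-1$, because normalization is finite. If the $dF_j$ are independent at $\mathfrak p$, then $\ord_{D'}\omega'=0$. By \eqref{difference}, it remains to show that $\ord_{D'}\omega'<0$ if they are not.

Choose polynomials $y_1,\dots,y_{n-1}$ whose classes form a transcendence basis of the residue field of $\mathfrak p$. Choose $y_n\in\mathfrak p$ such that $e\coloneqq\ord_{D'}y_n\geq1$ is as small as possible. The functions $y_1,\dots,y_{n-1}$ and a uniformizer are \'etale coordinates at the generic point of $D'$. Hence $dy_1\wedge\dots\wedge dy_n$ has order $e-1$ along $D'$. On the other hand,
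\[ dy_1\wedge\dots\wedge dy_n=\pm J\,\omega',\qquad J\coloneqq\det\frac{\partial(F_1,\dots,F_c,y_1,\dots,y_n)}{\partial(x_i)_{i\in I}}. \]
By Laplace expansion, $J$ lies in the ideal of $c\times c$ minors of $(\partial F_j/\partial x_i)$, and so in $\mathfrak p$. Thus $\ord_{D'}J\geq e$ and $\ord_{D'}\omega'\leq-1$.
\end{proof}

\section{Construction of the functors}

\subsection{Recognition of a model in a phase}

Keep the notation of Section~\ref{sect: homog}. A function on $\sigma$, such as $h_\cA$, will also be regarded as the vector in $\Q^r$ of its values at the $e_i$.

\begin{defi}
The data $(e_i,d_{ij})$ are \emph{adapted} to a monomial model $X$ if, for every prime divisor $D\subset X$ with $u_D\neq0$, there is an index $i$ with $e_i=u_D$ and $\kappa_i=\ord_D\omega$.
\end{defi}

\begin{prop}\label{recognition}
Let $X$ be a $\Q$-factorial terminal monomial model, defined by $\cA$, and let $(e_i,d_{ij})$ be adapted to $X$. Assume that $\phi_\cB$ induces a morphism on $X$, and put $A\coloneqq h_\cA^X$ and $B\coloneqq h_\cB^X$. Let $\ell,t\geq0$ be rational numbers such that
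\[ H\coloneqq K_X+\ell B+tA \]
is ample, and put $\xi\coloneqq\kappa+\ell h_\cB+th_\cA$. Let $\theta\in\Cone(a_1,\dots,a_r)$ be generic and close to $[\xi]$. Then the following hold.
\begin{enumerate}
\item $\overline Z_\theta\simeq X$, and equality holds in Lemma~\ref{adjunction} for every prime divisor.
\item The closure $\cZ_\theta$ of $Z$ in $\cM_\theta$ is a connected component of the zero scheme of $F_1,\dots,F_c$. It is normal, has trivial stabilizers in codimension one, and has coarse space $X$.
\item If $X$ is smooth or has quotient singularities, then $\cZ_\theta\simeq\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a smooth model $W$ with birational morphisms $p\colon W\to X$ and $q\colon W\to\overline Z_\theta$, and put $\Theta\coloneqq\xi_\theta^W$. By Lemma~\ref{nef}, $\Theta$ is the pull-back of a nef divisor on $\overline Z_\theta$. We compare $\Theta$ with $p^*H$ in two ways.

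First let $D$ be a prime divisor of $X$. If $u_D=0$, then $D$ has coefficient zero in both $p_*\Theta$ and $H$, by Lemma~\ref{interior divisors}. Otherwise, take $i$ with $e_i=u_D$ and $\kappa_i=\ord_D\omega$. Lemma~\ref{nef} gives
\[ \coeff_D(p_*\Theta)=\xi_\theta(e_i)\leq\xi_i=\coeff_DH. \]
So $p_*(p^*H-\Theta)\geq0$. Since $\Theta$ is nef, the negativity lemma yields
\begin{equation}\label{upper}
\Theta\leq p^*H.
\end{equation}

Next let $D$ be a prime divisor of $\overline Z_\theta$, identified with its strict transform on $W$. Convexity gives $(h_\cA)_\theta\geq h_\cA$ and $(h_\cB)_\theta\geq h_\cB$. Combining this with Lemma~\ref{adjunction},
\begin{align*}
\coeff_D\Theta
&\geq\kappa_\theta(u_D)+\ell h_\cB(u_D)+th_\cA(u_D)\\
&\geq\ord_D\omega+\ell h_\cB(u_D)+th_\cA(u_D)\\
&=\coeff_D(p^*H)+a(D,X).
\end{align*}
Here $a(D,X)\geq0$ because $X$ is terminal. By \eqref{upper}, all of these inequalities are equalities and $a(D,X)=0$. In particular, equality holds in Lemma~\ref{adjunction}, and $D$ is not exceptional over $X$.

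We have also shown that $q_*(\Theta-p^*H)=0$. The divisor $p^*H-\Theta$ is $q$-nef, so the negativity lemma gives $\Theta\geq p^*H$. Therefore $\Theta=p^*H$.

As $H$ is ample, $p$ contracts every curve contracted by $q$. Hence $p$ factors through a projective birational morphism $\overline Z_\theta\to X$. This morphism has no exceptional divisor and $X$ is $\Q$-factorial, so it is an isomorphism.

(2) Fix a chart $\A^I$, and let $Y_I\subset\A^I$ be the zero scheme of the $F_j$. Let $C\subset Z_I$ be the locus where the $dF_j$ are linearly dependent. By (1) and Lemma~\ref{adjunction}, $C$ has codimension at least two in $Z_I$. At the points of $Z_I\setminus C$, the scheme $Y_I$ is smooth of dimension $n$. So $Z_I\setminus C$ is both open and closed in $Y_I\setminus C$.

Apply Theorem~\ref{connectedness} to the completed local ring of $\A^I$ at any closed point of $Z_I$. It shows that $Y_I$ and $Z_I$ have the same underlying set near that point. Thus, in a neighbourhood of $Z_I$, the scheme $Y_I$ has codimension $c$ and is Cohen--Macaulay. It is also regular in codimension one there, and therefore normal.

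It follows that $Z_I$ is a normal open and closed subscheme of $Y_I$. Hence $Z_I/\mu_I=\overline Z_I/\mu_I$ is an open subset of $\overline Z_\theta=X$. The group $\mu_I$ acts freely on a dense open subset of $Z_I$, and the quotient map is unramified in codimension one by (1) and Lemma~\ref{adjunction}. So the action is free in codimension one.

(3) By (2), the map from an analytic germ of $Z_I$ to the corresponding germ of $X$ is finite and \'etale in codimension one. Write the germ of $X$ as $\C^n/G$, where $G$ is a finite linear group without reflections. By Theorem~\ref{purity}(1), the normalized pull-back of this cover to $\C^n$ is trivial. So the germ of $Z_I$ is $\C^n/G'$ for a subgroup $G'\subset G$.

A terminal variety is smooth in codimension two, and hence $G$ acts freely in codimension two. Since $Z_I$ is a local complete intersection, Theorem~\ref{purity}(2) shows that $G'$ is trivial. Thus $\cZ_\theta$ is smooth, and (2) identifies it with the canonical stack of $X$.
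\end{proof}

\begin{lem}\label{adapted data}
Let $X$ and $X'$ be terminal transversal monomial models, on both of which $\phi_\cB$ induces a morphism. Assume that $X$ has a monomial pluricanonical form relative to $\cB$. Then there are data $(e_i,d_{ij})$ adapted to both $X$ and $X'$, and a number $\ell_0$, such that
\[ [\kappa+\ell h_\cB+th_\cA]\in\Cone(a_1,\dots,a_r) \]
for all $\ell\geq\ell_0$, all $t\geq0$ and all nonempty finite sets $\cA\subset M$.
\end{lem}

\begin{proof}
Take the vectors $u_D\neq0$, for all prime divisors $D$ of $X$ and of $X'$, as the first of the $e_i$. For these indices, choose $d_{ij}$ with equality in \eqref{dij}. Then transversality gives
\[ \kappa_i=\nu(u_D)-1=\ord_D\omega, \]
so the data will be adapted to both models.

By assumption, $\dv(z^m)+k(K_X+\ell_0B)\geq0$ for some $m$, $k$ and $\ell_0$. All discrepancies over $X$ are nonnegative, so
\[ \langle m/k,u_D\rangle+\ord_D\omega+\ell_0h_\cB(u_D)\geq0 \]
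for every divisor $D$ over $X$. In particular,
\begin{equation}\label{effective}
\langle m/k,e_i\rangle+\kappa_i+\ell_0h_\cB(e_i)\geq0
\end{equation}
for the indices chosen so far.

Now add finitely many vectors $e_i$ in order to generate $\sigma$ and $N$. For the new indices, choose $d_{ij}$ satisfying \eqref{dij} and so large that \eqref{effective} holds as well. Then $[\kappa+\ell_0h_\cB]\in\Cone(a_1,\dots,a_r)$. The classes $[h_\cA]$ and $[h_\cB]$ lie in this cone too, because $h_\cA(e_i)+\langle m',e_i\rangle\geq0$ for $m'\in\cA$, and likewise for $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure thm}]
Apply Lemma~\ref{adapted data} with $X'=X$ and $\cB=\cA$. Take $\ell=\ell_0$ and $t\gg0$, so that $H$ is ample. The cone spanned by the $a_i$ has full dimension and contains $[\xi]$, so it contains a generic character close to $[\xi]$. Now apply Proposition~\ref{recognition}.
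\end{proof}

\subsection{The model as a direct summand}

Let $V^\circ\subset\Gm^r$ be the preimage of the complement in $\TT$ of the components of $\{f_1=\dots=f_c=0\}$ other than $Z$. Put $U^\circ\coloneqq V^\circ\times\A^c$. This open set is contained in $\V^\theta$ for every $\theta\in\Cone(a_1,\dots,a_r)$. By Theorem~\ref{knorrer}, $\cD(U^\circ)\simeq\Db(\coh Z)\neq0$.

\begin{prop}\label{summand}
In the situation of Proposition~\ref{recognition}(3), there is a $\C[S]$-linear orthogonal decomposition
\[ \cD(\V^\theta)\simeq\Db(\coh\cX)\times\cE_\theta. \]
Restriction to $U^\circ$ is nonzero on the first factor and zero on the second.
\end{prop}

\begin{proof}
Let $\widehat Z\subset V^\theta$ be the preimage of $\cZ_\theta$. By Proposition~\ref{recognition}, it is an open and closed subscheme of the zero scheme of the $F_j$, and it is smooth of codimension $c$. Let $V'\subset V^\theta$ be the complement of the rest of that zero scheme, and put $U'\coloneqq V'\times\A^c\subset\V^\theta$.

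A critical point of $w$ satisfies $F_j=0$ for all $j$, and $\sum_jp_jdF_j=0$. The $dF_j$ are independent along $\widehat Z$, so
\[ \Crit(w)\cap U'=\widehat Z\times\{0\}. \]
By \eqref{semistable}, this set is closed in $\V^\theta$. Lemma~\ref{splitting} and Theorem~\ref{knorrer} now give the decomposition, with first factor $\cD(U')$.

Since $U^\circ\subset U'$, restriction to $U^\circ$ kills the second factor. It does not kill the first, because $\cD(U^\circ)\neq0$ and coherent factorizations extend from $U^\circ$ to $U'$.
\end{proof}

\begin{lem}\label{indecomposable}
In the same situation, $\Db(\coh\cX)$ has no nontrivial orthogonal decomposition.
\end{lem}

\begin{proof}
Suppose a decomposition into two factors is given. Line bundles are indecomposable, so each lies in one of the factors. Say that $\cO$ lies in the first. Let $L$ be the pull-back of an ample line bundle on $X$.

The generic stabilizer of $\cX$ is trivial, so every nonzero vector bundle receives a nonzero morphism from $L^{-k}$ for all $k\gg0$. Applied to $\cO$, this shows that $L^{-k}$ lies in the first factor for $k\gg0$. Hence the second factor contains no nonzero vector bundle.

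A direct summand of a vector bundle is a vector bundle, so all vector bundles lie in the first factor. They generate the category, because $\cX$ is the quotient stack of a smooth quasi-affine scheme by a torus.
\end{proof}

\subsection{Derived equivalence}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $\cA$ and $\cA'$ define $X$ and $X'$, with ample divisors $A$ and $A'$. Let $B$ and $B'$ be the divisors given by $h_\cB$ on $X$ and $X'$. Fix data as in Lemma~\ref{adapted data}. This determines $T$, $\V$, the character $K=[\kappa]$ and the finite set of walls. Put $h\coloneqq[h_\cA]$, $h'\coloneqq[h_{\cA'}]$ and $b\coloneqq[h_\cB]$.

\emph{Step 1: choice of the two phases.}
Choose a rational number $\varepsilon>0$ such that
\begin{equation}\label{epsilon}
\varepsilon|\langle h,\lambda\rangle|<|\langle K,\lambda\rangle|
\quad\text{and}\quad
\varepsilon|\langle h',\lambda\rangle|<|\langle K,\lambda\rangle|
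\end{equation}
for every wall $\lambda^\perp$ that does not contain $K$. The divisor $K_X+\varepsilon A$ is $g$-ample, since $K_X$ is $g$-nef. Choose a rational number $t>0$ such that $K_{X'}+tA'$ is $g'$-ample. If $K_{X'}$ is $g'$-nef, take $t=\varepsilon$.

Next choose $\ell\geq\ell_0$ so large that the following two conditions hold.
\begin{itemize}
\item The divisors $K_X+\ell B+\varepsilon A$ and $K_{X'}+\ell B'+tA'$ are ample.
\item For every wall that does not contain $b$, the characters
\[ \eta\coloneqq K+\ell b+\varepsilon h\quad\text{and}\quad\eta'\coloneqq K+\ell b+th' \]
lie strictly on the same side of that wall as $b$.
\end{itemize}
By Lemma~\ref{adapted data}, $\eta$ and $\eta'$ lie in $\Cone(a_1,\dots,a_r)$. In this cone, choose generic characters $\theta$ close to $\eta$ and $\theta'$ close to $\eta'$. After a small perturbation, the segment from $\theta$ to $\theta'$ crosses the walls one at a time. Proposition~\ref{summand} gives
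\[ \cD(\V^\theta)\simeq\Db(\coh\cX)\times\cE_\theta,\qquad
\cD(\V^{\theta'})\simeq\Db(\coh\cX')\times\cE_{\theta'}. \]

\emph{Step 2: crossing the walls.}
Let $\lambda^\perp$ be a wall crossed by the segment, with the sign of $\lambda$ chosen so that $\langle\theta,\lambda\rangle<0<\langle\theta',\lambda\rangle$. Closeness gives
\[ \langle\eta,\lambda\rangle\leq0\leq\langle\eta',\lambda\rangle. \]
By the choice of $\ell$, this forces $\langle b,\lambda\rangle=0$. So $\langle K+\varepsilon h,\lambda\rangle\leq0$, and \eqref{epsilon} gives $\langle K,\lambda\rangle\leq0$. If $t=\varepsilon$, then also $\langle K+\varepsilon h',\lambda\rangle\geq0$, and \eqref{epsilon} gives $\langle K,\lambda\rangle=0$.

Composing the functors of Theorem~\ref{window} along the segment, we obtain a $\C[S]$-linear fully faithful functor
\[ \Psi\colon\cD(\V^\theta)\to\cD(\V^{\theta'}). \]
It is an equivalence if $t=\varepsilon$. The whole segment lies in $\Cone(a_1,\dots,a_r)$, so $\Psi$ commutes with restriction to $U^\circ$.

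\emph{Step 3: matching the summands.}
Let $E\in\Db(\coh\cX)$. The projection of $\Psi(E)$ onto its component in $\Db(\coh\cX')$ is an idempotent endomorphism. By full faithfulness it comes from an idempotent of $E$, which splits. Thus the objects sent by $\Psi$ into $\Db(\coh\cX')$ and those sent into $\cE_{\theta'}$ form an orthogonal decomposition of $\Db(\coh\cX)$.

By Lemma~\ref{indecomposable}, $\Psi$ sends all of $\Db(\coh\cX)$ into one factor. That factor is not $\cE_{\theta'}$, because restriction to $U^\circ$ vanishes on $\cE_{\theta'}$ and does not vanish on $\Db(\coh\cX)$. Hence $\Psi$ restricts to a fully faithful functor
\[ \Phi\colon\Db(\coh\cX)\to\Db(\coh\cX'). \]
If $\Psi$ is an equivalence, the same argument applies to its inverse, and $\Phi$ is an equivalence.
\end{proof}

\begin{rem}
The phases between $\theta$ and $\theta'$ are never identified. In them, the closure of $Z$ may be singular and may meet other components of the critical locus. This is why the proof needs no version of Conjecture~\ref{conj} for the singular varieties that occur between $X$ and $X'$.
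\end{rem}

\section{Application to nondegenerate complete intersections}

\subsection{Verification of the hypotheses}

\begin{lem}\label{nondegenerate}
If $(f_1,\dots,f_c)$ is nondegenerate, then every monomial model is transversal.
\end{lem}

\begin{proof}
Let $X$ be defined by $\cA$. Choose a smooth fan $\Sigma$ with support $\sigma$ whose toric variety is projective over $S$, such that $h_\cA$ and all the functions $u\mapsto\min_{m\in\Delta_j}\langle m,u\rangle$ are linear on its cones. By \cite{Kho77}, the closure $Z_\Sigma$ of $Z$ in this toric variety is smooth and meets all orbits transversally. Moreover, along $Z_\Sigma$ the homogenizations of the $f_j$ with equality in \eqref{dij} have independent differentials.

So if $D$ is a boundary divisor of $Z_\Sigma$, then $u_D$ is the primitive generator of a ray of $\Sigma$. Formula \eqref{difference}, with $\rho=1$ and $\ord_D\omega'=0$, gives $\ord_D\omega=\nu(u_D)-1$.

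Since $h_\cA$ is linear on the cones of $\Sigma$, there is a proper birational morphism $Z_\Sigma\to X$. Every prime divisor of $X$ with $u_D\neq0$ is therefore the image of a boundary divisor of $Z_\Sigma$ defining the same valuation.
\end{proof}

\begin{lem}\label{form exists}
Let $X$ be a monomial model on which $\phi_\cB$ induces a morphism. Then $X$ has a monomial pluricanonical form relative to $\cB$ in each of the following cases.
\begin{enumerate}
\item $\conv(\cB)+\sigma^\vee$ has an interior point.
\item $X$ is transversal and $\Delta_1+\dots+\Delta_c$ has an interior lattice point.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{interior divisors}, $K_X$ is supported on the finitely many divisors with $u_D\neq0$.

In case (1), a rational interior point $m_0$ satisfies $\langle m_0,u\rangle+h_\cB(u)>0$ for all $0\neq u\in\sigma$. Hence $\dv(z^{\ell m_0})+K_X+\ell B\geq0$ for $\ell$ sufficiently large and divisible.

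In case (2), an interior lattice point $m$ satisfies $\langle m,u\rangle+\nu(u)\geq1$ for all $0\neq u\in N$. Hence $\dv(z^m)+K_X\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main cor}]
Both models are transversal by Lemma~\ref{nondegenerate}.

For (1), choose $\cB$ so that its monomials give a closed immersion $P\to S\times\PP^{|\cB|-1}$. Since $P$ contains $\TT$, the polyhedron $\conv(\cB)+\sigma^\vee$ has an interior point. The morphism $Y\to P$ is finite, so a divisor is nef over $Y$ exactly when it is nef over $S\times\PP^{|\cB|-1}$. Now apply Lemma~\ref{form exists}(1) and Theorem~\ref{main thm}.

For (2), take $\cB=\{0\}$ and apply Lemma~\ref{form exists}(2) and Theorem~\ref{main thm}.
\end{proof}

\subsection{Relation to simple flops}

\begin{ex}
Let $S$ be the product of $\A^s$, with coordinates $t_1,\dots,t_s$, and the cone over the Segre variety $\PP^d\times\PP^d$, with coordinates $x_iy_j$, where $d\geq2$. Let
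\[ f=x_0y_0+\dots+x_dy_d+\gamma(t), \]
where $\gamma$ is a nondegenerate polynomial. Then $f$ is nondegenerate.

The two toric small resolutions of $S$ induce two smooth monomial models, and both are crepant over $\{f=0\}$. For $s=0$ and $\gamma=0$ they are related by the Mukai flop. For $\gamma=t_1$ one obtains the standard flop, and for $\gamma=t_1^k$ a higher dimensional analogue of Reid's pagoda. These equivalences are well known. They show that the flops in Corollary~\ref{main cor} need not be locally toric.
\end{ex}

\begin{rem}\label{D4}
Theorem~\ref{structure thm} also shows where the method stops. If a smooth variety $X$ satisfies its hypotheses, or those of Theorem~\ref{main thm}, then Proposition~\ref{recognition} realizes $X$ as a component of a toric complete intersection. The Euler and normal bundle sequences then express $[T_X]$ as an integral combination of classes of line bundles.

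Now consider the local model of the simple flop of type $D_4$ in \cite{Har25}. It is $X_+=\Tot_{Q^6}(\mathcal S^\vee(-2))$, where $\mathcal S$ is a spinor bundle on the quadric $Q^6$. Its Picard group is generated by the hyperplane class $h$. The class $c_3(\mathcal S^\vee)$ is twice the class of a linear subspace $\PP^3\subset Q^6$, whereas $h^3$ is the sum of the classes of the two rulings. Hence $c_3(T_{X_+})\notin\Q h^3$, and no choice of torus and equations brings this flop under Theorem~\ref{main thm}.
\end{rem}

\end{document}
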